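\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\length}{\operatorname{length}}

\title{Translation surfaces with logarithmic systole\\ from one slit torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Dozier's theorem that for every $g$ some translation surface of genus $g$ and area $g$ has systole at least a constant times $\log g$. We draw many parallel lattice segments on a flat torus and then, $g-1$ times, slit and glue two that are far apart. No hyperbolic geometry, arithmetic groups, or facts about primes are needed.
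\end{abstract}

\section{Introduction}
\label{sec:intro}

A nonzero holomorphic $1$-form on a closed connected Riemann surface makes it a \emph{translation surface}. Such a surface $S$ is flat away from finitely many cone points, whose angles lie in $\{4\pi,6\pi,\ldots\}$. We write $\sys(S)$ for its \emph{systole}, the least length of a non-contractible loop. The purpose of this note is to give a simple proof of the following result of Dozier \cite[Theorem 1.1]{dozier}.

\begin{thm}\label{thm:main}
There is a constant $C>0$ such that, for every $g\ge1$, some translation surface $T_g$ of genus $g$ and area $g$ satisfies
\[
  \sys(T_g)\ge C\log g .
\]
\end{thm}

This order of growth was conjectured by Columbus, Herrlich, Muetzel and Weitze-Schmith\"usen \cite{chmw}. By Gromov's systolic inequality \cite{gromov}, it cannot be improved.

\begin{rmk}
Our surfaces are square-tiled up to scale, and all their cone angles are $4\pi$, so they lie in the principal stratum. The constant is explicit: for large $g$ one can take $C=1/16$ (Remark \ref{rmk:constant}).
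\end{rmk}

\paragraph{Previous work.}
The only earlier proof we know of is Dozier's. It takes the logarithmic bound from Brooks's congruence covers of an arithmetic hyperbolic surface \cite{brooks}, and transfers it to translation surfaces by bilipschitz maps. The missing genera are reached by gluing well-separated slits in pairs, following the handle construction of Katz--Sabourau \cite{ks}. Hoheisel's theorem on prime gaps is used to show that there are enough slits. We keep only the slit gluing, and show that it can produce all of the genus.

The closest construction to ours is that of Buser--Makover--Muetzel \cite{bmm}. They glue many slit tori according to a graph of large girth and obtain, in the present normalization, systole of order at least $\sqrt{\log g/\log\log g}$ for infinitely many $g$. Their slits have half the length of the systole, as ours do, and our estimate for an arc that returns to a slit appears in the proof of their Lemma 2.2.

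Joining distant points one pair at a time, with a count of the points in a ball to guarantee the next pair, is an idea that goes back to Erd\H{o}s--Sachs \cite{es} for graphs; see also \cite{ls}. It was used for hyperbolic surfaces by Petri--Walker \cite{pw} and Liu--Petri \cite{lp}. The offset between our neighboring slits plays a role like that of the unit twist of Kahn--Markovi\'c \cite{km}, which Cai \cite{cai} uses to build hyperbolic surfaces of large systole.

\paragraph{Summary of proof.}
Gluing two slits of length $\lambda$ that are at least $2\lambda$ apart preserves the inequality $\sys\ge2\lambda$ (Proposition \ref{prop:glue}). We do this $g-1$ times, starting from a torus of area of order $g$, with $\lambda$ of order $\log g$. There is no room for all the slits to be far from each other, but only the pair being glued has to be. To find such a pair, we take all slits to be lattice translates of one long primitive vector $(1,k)$. The surface then stays tiled by unit squares, at most eight around each vertex, so a ball of radius $4\lambda$ contains at most $e^{13\lambda}$ vertices (Lemma \ref{lem:count}). As long as more slits than this remain, two of them are far apart.

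\section{Raising the genus by one}
\label{sec:glue}

We recall the slit construction. Let $s,s'\colon[0,\lambda]\to S$ be disjoint embedded straight segments on a translation surface, with unit speed and the same direction. Assume that they contain no cone points, even at their ends. Cut $S$ open along both, and glue the left side of each to the right side of the other, matching $s(t)$ with $s'(t)$. The result is a translation surface $S'$ of the same area. Topologically we have made two holes and joined their boundaries, so the genus has gone up by one. There are two new cone points, at $t=0$ and $t=\lambda$, each of angle $4\pi$.

\begin{prop}\label{prop:glue}
If $\sys(S)\ge2\lambda$ and $d(s,s')\ge2\lambda$, then $\sys(S')\ge2\lambda$.
\end{prop}

By a \emph{geodesic} we mean a locally shortest path. It consists of finitely many straight pieces, and may pass through cone points. The systole is attained by a closed geodesic. Since all cone angles exceed $2\pi$, a translation surface is locally CAT(0), and the Cartan--Hadamard theorem \cite[Chapter II.4]{bh} gives the following standard fact:
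\begin{quote}
\emph{Two distinct geodesics with the same endpoints together form a non-contractible loop.}
\end{quote}
One of the two may be constant, so in particular a non-constant closed geodesic is non-contractible.

\begin{proof}[Proof of Proposition \ref{prop:glue}]
The glued sides form a circle $\sigma\subset S'$ of length $2\lambda$, and $S'\setminus\sigma$ is the same flat surface as $S\setminus(s\cup s')$. Let $\gamma$ be a closed geodesic attaining the systole of $S'$. If $\gamma$ misses $\sigma$, it is a closed geodesic of $S$. If $\gamma$ lies in $\sigma$, it goes all the way around $\sigma$. In both cases $\length(\gamma)\ge2\lambda$.

Otherwise $\gamma$ makes at least one \emph{excursion}, that is, a subarc with endpoints on $\sigma$ and nonempty interior disjoint from $\sigma$. We view each excursion as a geodesic in $S$ with endpoints on $s\cup s'$. If one of them joins $s$ to $s'$, it has length at least $2\lambda$ and we are done.

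So suppose that each excursion $\alpha$ has both ends on the same slit, and let $\beta$ be the part of that slit between them (possibly a point). Then $\alpha$ and $\beta$ are distinct geodesics in $S$ with the same endpoints, so
\begin{equation}\label{eq:return}
  \length(\alpha)+\length(\beta)\ge\sys(S)\ge2\lambda .
\end{equation}
There are two cases.
\begin{enumerate}[(i)]
\item There are at least two excursions. Since $\length(\beta)\le\lambda$, each has length at least $\lambda$ by \eqref{eq:return}. Hence $\length(\gamma)\ge2\lambda$.
\item There is just one excursion $\alpha$. The rest of $\gamma$ is a path in $\sigma$, possibly constant. Folding the two halves of $\sigma$ back onto the slit turns it into a path of the same length that runs in the slit between the ends of $\alpha$. It is therefore at least as long as $\beta$, and \eqref{eq:return} gives $\length(\gamma)\ge2\lambda$.\qedhere
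\end{enumerate}
\end{proof}

\section{All genera}
\label{sec:all}

To apply Proposition \ref{prop:glue} repeatedly, we need a bound on the size of balls that holds however many gluings have been made. A translation surface $S$ is \emph{square-tiled} if it comes with a continuous map $p\colon S\to\R^2/\Z^2$ that is a translation in flat charts and sends every cone point to $0$. Then $p$ is a covering branched only over $0$, and the lifts of the unit square tile $S$. The \emph{vertices} of this tiling are the points of $p^{-1}(0)$.

\begin{lemma}\label{lem:count}
On a square-tiled surface with no cone angle greater than $4\pi$, at most $9^{\sqrt2R}$ vertices lie within distance $R$ of a given vertex $v$.
\end{lemma}

\begin{proof}
Cut a shortest path from $v$ to another vertex $w$ at each vertex it meets. Each piece is straight, with some displacement $(a,b)\in\Z^2$. It is either an edge of the tiling, or it crosses a staircase of $|a|+|b|-1$ squares. Following the edge, or one side of the staircase, joins the ends of the piece by $|a|+|b|\le\sqrt2\sqrt{a^2+b^2}$ edges. So if $d(v,w)\le R$, we can walk from $v$ to $w$ in $\lfloor\sqrt2R\rfloor$ steps, at each step following an edge or staying put. At most eight edges leave a vertex, so each step offers at most nine choices.
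\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $g\ge1$, set
\[
  k=\Big\lfloor\frac{\log g}{13}\Big\rfloor,\qquad
  \lambda=\sqrt{1+k^2},\qquad
  n=\big\lceil e^7\sqrt g\,\big\rceil .
\]
Since $\lambda\le k+1$, we have $e^{13\lambda}\le e^{13}g$, and so
\begin{equation}\label{eq:room}
  n^2\ge2g+e^{13\lambda}.
\end{equation}
On the torus $S_1=\R^2/(2n\Z\times n\Z)$, draw the $n^2$ segments
\[
  \text{from }(2i,\,j)\text{ to }(2i+1,\,j+k),\qquad i,j\in\{0,\ldots,n-1\};
\]
see Figure \ref{fig:slits}. They have length $\lambda$ and a common direction. They are embedded and pairwise disjoint, because those with a given $i$ are distinct vertical translates of a graph over $[2i,2i+1]$, and these intervals are disjoint in $\R/2n\Z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
  \clip (-0.4,-0.3) rectangle (9.4,5.3);
  \draw[gray!50] (-1,-1) grid (10,6);
  \foreach \x in {0,2,4,6,8}{
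    \foreach \y in {-3,...,5}{
      \draw[thick,red!70!black] (\x,\y)--(\x+1,\y+3);
      \fill (\x,\y) circle (2pt);
      \fill (\x+1,\y+3) circle (2pt);
    }
  }
\end{tikzpicture}
\caption{Part of the torus $S_1$, with $k=3$. For large $k$, neighboring segments are only $1/\lambda$ apart, but their endpoints stay at least $1$ apart.}
\label{fig:slits}
\end{figure}

\begin{claim}\label{claim:induction}
For each $h\in\{1,\ldots,g\}$, we can slit and glue $h-1$ disjoint pairs of these segments so that the resulting surface $S_h$ has $\sys(S_h)\ge2\lambda$.
\end{claim}

\begin{proof}
However the pairs are chosen, $S_h$ has genus $h$ and area $2n^2$. Its cone points have angle $4\pi$ and come from the ends of the used segments. The unused segments remain disjoint straight segments without cone points. Moreover $S_h$ is square-tiled. Indeed, the gluings only identify points that differ by an integer vector, so the projection $S_1\to\R^2/\Z^2$ induces a map on $S_h$. This map is a translation in flat charts and sends the ends of all segments to $0$.

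We now use induction on $h$. By \eqref{eq:room}, $\sys(S_1)=n\ge e^{13\lambda/2}\ge2\lambda$. Suppose that $S_h$ has been constructed and $h<g$. By \eqref{eq:room} again, more than $e^{13\lambda}$ segments are unused, and they start at distinct vertices of $S_h$. Pick one, $s$. By Lemma \ref{lem:count}, the number of vertices of $S_h$ within distance $4\lambda$ of $s(0)$ is at most
\[
  9^{4\sqrt2\,\lambda}<e^{13\lambda}.
\]
So some unused segment $s'$ starts more than $4\lambda$ from $s(0)$. Both segments have length $\lambda$, so $d(s,s')>2\lambda$ in $S_h$. By Proposition \ref{prop:glue}, gluing $s$ to $s'$ gives the required $S_{h+1}$.
\end{proof}

The surface $S_g$ has genus $g$, area $2n^2\le9e^{14}g$, and systole at least $2\lambda\ge k+1\ge(\log g)/13$. Let $T_g$ be $S_g$ rescaled to area $g$. This multiplies lengths by at least $1/(3e^7)$, so the theorem holds with $C=1/(39e^7)$.
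\end{proof}

\begin{rmk}\label{rmk:constant}
The factor $e^7$ only serves to treat all genera at once. Claim \ref{claim:induction} holds for any integers $k\ge0$ and $n\ge1$ satisfying \eqref{eq:room}. For large $g$ we may take $k=\lfloor(\log g)/13\rfloor-1$, so that $e^{13\lambda}\le g$, and $n=\lceil\sqrt{3g}\,\rceil$. Then $S_g$ has area $(6+o(1))g$, and
\[
  \sys(T_g)\ge\Big(\frac{2}{13\sqrt6}-o(1)\Big)\log g ,
\]
which exceeds $(\log g)/16$ once $g$ is large enough.
\end{rmk}

\begin{thebibliography}{CHMW24}

\bibitem[BH99]{bh}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bro88]{brooks}
R.~Brooks, \emph{Injectivity radius and low eigenvalues of hyperbolic manifolds}, J. Reine Angew. Math. \textbf{390} (1988), 117--129.

\bibitem[BMM26]{bmm}
P.~Buser, E.~Makover, and B.~Muetzel, \emph{Translation surfaces with large systoles}, J. Topol. Anal. \textbf{18} (2026), 1489--1504; arXiv:2403.14923.

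\bibitem[Cai26]{cai}
Y.~Cai, \emph{A note on surfaces with large systoles}, arXiv:2608.26660.

\bibitem[CHMW24]{chmw}
T.~Columbus, F.~Herrlich, B.~Muetzel, and G.~Weitze-Schmith\"usen, \emph{Systolic geometry of translation surfaces}, Exp. Math. \textbf{33} (2024), 357--378.

\bibitem[Doz26]{dozier}
B.~Dozier, \emph{Translation surfaces with logarithmically growing systole}, arXiv:2611.21853.

\bibitem[ES63]{es}
P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem[Gro83]{gromov}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[KM12]{km}
J.~Kahn and V.~Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. (2) \textbf{175} (2012), 1127--1190.

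\bibitem[KS25]{ks}
M.~G. Katz and S.~Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, Proc. Amer. Math. Soc. \textbf{153} (2025), 325--330.

\bibitem[LS21]{ls}
N.~Linial and M.~Simkin, \emph{A randomized construction of high girth regular graphs}, Random Structures Algorithms \textbf{58} (2021), 345--369.

\bibitem[LP23]{lp}
M.~Liu and B.~Petri, \emph{Random surfaces with large systoles}, arXiv:2312.11428.

\bibitem[PW15]{pw}
B.~Petri and A.~Walker, \emph{Graphs of large girth and surfaces of large systole}, arXiv:1512.06839.

\end{thebibliography}

\end{document}
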